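\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\sico}{\mathrm{sc}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\BL}{\mathrm{BL}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vit}{Vit}

\begin{document}

\title{Computing Spectral Measures and Spectral Types\\ from Approximate Eigenvectors}
\author{Claude}
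\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colbrook proved that spectral measures, the functional calculus and spectral densities can be computed in one limit for large classes of self-adjoint infinite matrices and partial differential operators. He also classified the computation of spectral types in the Solvability Complexity Index (SCI) hierarchy. We give a short, self-contained proof of these theorems. Every vector is close to a finite sum of approximate eigenvectors with small total residual. Such a sum can be found by search, and it determines every bounded Lipschitz function of the operator on that vector. Smoothing the sum with a tent function gives one piecewise affine function, whose low, middle and high parts recover the absolutely continuous, singular continuous and pure point parts of the measure. The lower bounds follow from moment matching and Riesz products. Several hypotheses turn out to be unnecessary. In particular, the singular continuous spectrum needs three limits already for tridiagonal matrices, which removes a bandwidth condition left open in the original paper.
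\end{abstract}

\tableofcontents

\section{Introduction}

The projection-valued measure $E^T$ of a self-adjoint operator $T$ does the work that an eigenbasis does for a matrix. It defines functions of $T$, solves the associated evolution equations, and splits the spectrum into pure point, absolutely continuous and singular continuous parts. Colbrook \cite{C} showed that these objects can be computed from matrix entries, or from point samples of the coefficients of a differential operator, and studied how many successive limits each of them requires.

The proofs in \cite{C} start from a least-squares approximation of the resolvent, which is then integrated using Stone's formula. Spectral types are separated by the RAGE theorem and by Poltoratski's theorem on the distribution of the Hilbert transform. The lower bounds use Anderson localisation and the Krutikov--Remling theorem on sparse potentials. Differential operators are handled through results on Hermite cores and quasi-Monte Carlo integration from \cite{CH}.

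In this paper, we prove the same theorems with none of these tools. Apart from the spectral theorem, we use only textbook real analysis: Lebesgue's differentiation theorem, Weierstrass approximation, weak compactness of probability measures on an interval, and separation of convex sets in $\R^n$. All of the algorithms come from one elementary statement, Lemma \ref{key}.

\subsection{The Solvability Complexity Index}

We use the framework of \cite{H,BCHNS}. An input is accessed through a set $\Lambda$ of evaluation functions. A \emph{general algorithm} reads finitely many evaluations, chosen adaptively, and is otherwise unrestricted. Thus, if an input $B$ agrees with an input $A$ on the evaluations read for $A$, then the two outputs coincide. An \emph{arithmetic algorithm} is a program that halts after finitely many arithmetic operations and comparisons.

A problem $\Xi$ with values in a metric space lies in $\Delta^G_{k+1}$ if there are general algorithms with
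$$
\lim_{n_k\to\infty}\cdots\lim_{n_1\to\infty}\Gamma_{n_k,\dots,n_1}(A)=\Xi(A)\quad\text{for every input }A.
$$
It lies in $\Delta^A_{k+1}$ if these can be given by one arithmetic algorithm that takes the indices as further input. Our algorithms need only rational approximations of the evaluations, so they also run on a Turing machine with inexact input.

\subsection{Summary of the main results}

The notation for spectral measures, and the way in which open sets $U\subset\R$ and functions $F\in C_b(\R)$ are supplied, are fixed in \S\ref{fa} and \S\ref{alg}.

\subsubsection{Partial differential operators}

Let $Q_r=[-r,r]^d$, and let $\TV_r$ denote the Hardy--Krause variation on $Q_r$ (see Appendix \ref{app}). The class $\Omega_{\mathrm{PDE}}$ consists of the self-adjoint operators
$$
L=\sum_{k\in\{0,\dots,N\}^d}a_k\partial^k\quad\text{on }L^2(\R^d)
$$
that have $C_0^\infty(\R^d)$ as a core and measurable coefficients with $\TV_r(a_k)<\infty$ for all $r$. The class $V_{\mathrm{PDE}}$ consists of the functions $u\in L^2(\R^d)$ with $\|u\|=1$ and $\TV_r(u)<\infty$ for all $r$. An algorithm knows $d$ and $N$, and may sample $a_k$ and $u$ at rational points to any precision. It may also read positive rationals $b_r$ such that
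\begin{equation}\label{tvb}
\TV_r(a_k)\le Cb_r,\qquad \TV_r(u)\le Cb_r\qquad(r\in\N),
\end{equation}
where $C$ depends on $(L,u)$ and is unknown.

\begin{theorem}[Differential operators]\label{mainPDE}
For $(L,u)\in\Omega_{\mathrm{PDE}}\times V_{\mathrm{PDE}}$, the following problems lie in $\Delta_2^A$:
\begin{itemize}
\item[(i)] computing $E^L_Uu$ in $L^2(\R^d)$;
\item[(ii)] computing $F(L)u$ in $L^2(\R^d)$;
\item[(iii)] computing $\rho_{u,u}\one_U$ in $L^1(\R)$, for those $U$ with $\mu_{u,\mathrm{s}}(U)=0$.
\end{itemize}
Moreover, $\mu_{u,\I}(U)$ for each type $\I$, $\sigma_\ac(L)$ and $\sigma_\pp(L)$ give problems in $\Delta_3^A$, and $\sigma_\sico(L)$ gives a problem in $\Delta_4^A$.
\end{theorem}

This contains \cite[Theorems 1.1 and B.1]{C}, where $a_k$ and $u$ are also assumed to be polynomially bounded, and where $U$ in (iii) must lie at a positive distance from the support of the singular part.

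\subsubsection{Operators on $l^2(\N)$}

Let $P_n$ be the projection onto the span of $e_1,\dots,e_n$. Fix $f:\N\to\N$ with $f(n)>n$, and non-negative sequences $\alpha_n,\beta_n\to0$. The class $\Omega_{f,\alpha}$ consists of the self-adjoint $T$ that have $\operatorname{span}\{e_n\}$ as a core and satisfy
$$
\|(I-P_{f(n)})TP_n\|=O(\alpha_n).
$$
The class $V_\beta$ consists of the vectors with $\|x-P_nx\|=O(\beta_n)$. An algorithm has access to $f,\alpha,\beta$, but not to the implied constants. It may read the coordinates of input vectors, together with
$$
\Lambda_1=\{\langle Te_j,e_i\rangle:i,j\in\N\}\qquad\text{or}\qquad\Lambda_2=\Lambda_1\cup\{\langle Te_j,Te_i\rangle:i,j\in\N\}.
$$

\begin{theorem}[Infinite matrices]\label{mainl2}
The following hold for $T\in\Omega_{f,\alpha}$ and $x\in V_\beta$, for all $f,\alpha,\beta$ and for either evaluation set.
\begin{itemize}
\item[(i)] Computing $E_U^Tx$ and computing $F(T)x$ lie in $\Delta_2^A$. So does computing $\rho_{x,y}\one_U$ in $L^1(\R)$, for $y\in l^2(\N)$ and $|\mu_{x,y,\mathrm{s}}|(U)=0$.
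\item[(ii)] For $y\in V_\beta$ and $\I\in\{\ac,\sico,\pp,\mathrm{c},\mathrm{s}\}$, computing $\mu_{x,y,\I}(U)$ lies in $\Delta_3^A\setminus\Delta_2^G$.
\item[(iii)] Computing $\sigma_\ac(T)$ and computing $\sigma_\pp(T)$ lie in $\Delta_3^A\setminus\Delta_2^G$. Computing $\sigma_\sico(T)$ lies in $\Delta_4^A\setminus\Delta_3^G$.
\end{itemize}
\end{theorem}

This contains \cite[Theorems 3.1, 3.2, 4.1, 4.2 and 5.1]{C}. There, the exclusion from $\Delta_3^G$ is proved when $f(n)-n\ge\sqrt{2n}+1/2$, and the need for this condition is left open.

Two limitations should be noted. First, our algorithms use exhaustive search, and we make no claim about their efficiency. Second, our lower bounds come from Jacobi matrices. This suffices for the theorems just cited, but the proofs in \cite{C} give the additional information that the $\Delta_2^G$ exclusions hold among discrete Schr\"odinger operators.

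\subsection{A motivating example}

If $T$ is a Hermitian matrix, we can write $x=\sum v_j$ with $Tv_j=t_jv_j$, and then $g(T)x=\sum g(t_j)v_j$. Now let $T$ be multiplication by $t$ on $L^2([0,1])$, and let $x=1$. There are no eigenvectors. However, cut $[0,1]$ into $M$ equal intervals, with midpoints $t_j$ and indicator functions $v_j$. Then $x=\sum v_j$ and
$$
\sum_{j=1}^M\|(T-t_j)v_j\|\le M\cdot\frac1{2M}\cdot\frac1{\sqrt M}\longrightarrow0.
$$
The residuals are small even when summed, so the matrix formula remains approximately true for Lipschitz $g$. Crucially, the residuals of a proposed decomposition can be checked without knowing $E^T$.

\subsection{Functional analytic setup}\label{fa}

Let $T$ be self-adjoint on a separable Hilbert space $\mathcal H$, whose inner product is linear in the first argument. Put $\mu_{x,y}(B)=\langle E_B^Tx,y\rangle$ and $\mu_x=\mu_{x,x}$. A further subscript $\I\in\{\ac,\sico,\pp\}$ denotes a part of the Lebesgue decomposition, with $\mathrm c=\ac+\sico$ and $\mathrm s=\sico+\pp$. The density of $\mu_{x,y,\ac}$ is $\rho_{x,y}$.

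Let $P_\I$ be the projection onto the spectral subspace of type $\I$, and let $\sigma_\I(T)$ be the spectrum of $T$ on that subspace. Since $\mu_{w,\I}(U)=\|P_\I E_U^Tw\|^2$, any dense sequence $(w_m)$ in $\mathcal H$ satisfies
\begin{equation}\label{supports}
\sigma_\I(T)=\overline{\bigcup\nolimits_m\supp\mu_{w_m,\I}}.
\end{equation}
Closed subsets of $\mathbb C$ carry the Attouch--Wets metric. For non-empty sets, $S_n\to S$ means that $\dist(\cdot,S_n)\to\dist(\cdot,S)$ locally uniformly. As in \cite{C}, the empty set is an isolated point, and the Hausdorff metric is used for bounded operators.

For $g:\R\to\mathbb C$, let $\|g\|_\BL$ be the larger of $\sup|g|$ and the Lipschitz constant of $g$. We write $z_+=\max\{z,0\}$ and $\phi(t)=(1-|t|)_+$.

\subsection{Algorithmic setup}\label{alg}

As in \cite{C}, an open set $U$ is supplied as a list of the endpoints of disjoint open intervals whose union is $U$. A function $F\in C_b(\R)$ is supplied through step functions $F_n$, supported in $[-n,n]$, with $\|F-F_n\|_{L^\infty([-n,n])}\le1/n$. Complex numbers in $\Q+i\Q$ are called rational.

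A family of numbers $q_p$, depending on the input and on a finite parameter $p$, is \emph{estimable} if an arithmetic algorithm, given $p$ and a rational $\eta>0$, returns a rational number within $C\eta$ of $q_p$. The constant $C$ may depend on the input and need not be known, but it must not depend on $p$ or $\eta$. Finite sums of members of an estimable family are estimable, by dividing $\eta$ by the number of terms. Constants in $O(\cdot)$ may also depend on the input.

A \emph{test space} is a countable $(\Q+i\Q)$-linear subspace $\D\subset\mathcal H$ whose elements are coded by finite strings and can be listed by an algorithm. We require that linear combinations and inner products in $\D$ can be computed exactly in rational arithmetic.

\begin{definition}
A class of inputs $(T,x,y)$ is \emph{admissible} if there is a test space $\D$ that is contained and graph-norm dense in the domain of each $T$, and for which
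$$
\|(T-t)v\|,\qquad\|x-v\|,\qquad\langle v,y\rangle\qquad(t\in\Q,\ v\in\D)
$$
are estimable.
\end{definition}

Admissibility is preserved if $x$ and $y$ are replaced by given elements of $\D$. We prove all upper bounds for admissible classes, and check admissibility in Proposition \ref{l2adm} and Proposition \ref{pdeadm}.

\subsection{Connections with previous work}

The problems, and the results apart from the improvements noted above, are due to Colbrook \cite{C}. The resolvent method was developed into a practical high-order scheme in \cite{CHT}. The subject is also treated in the book \cite{Book}, whose text we have not compared with our arguments. For work in computable analysis on spectra, the functional calculus and densities, see \cite{BD,EM,HRW}.

The closest recent work is that of Colbrook and Coote \cite{CC}. They prove the upper bounds for the three spectral sets of differential operators with known local variation bounds, without growth conditions, by computing resolvents in compactly supported wavelet bases. They also prove matching lower bounds for smooth Schr\"odinger operators on $\R$, in a model where the input is a source code. The use of Riesz products to encode a column condition on a binary matrix appears in \cite{CC}. Lemma \ref{riesz} is a counterpart for Jacobi matrices, where Gram--Schmidt does the work of their Gelfand--Levitan reconstruction.

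Several other ingredients are classical, although we prove what we need. The construction in Lemma \ref{key}(ii) is the device behind the Weyl--von Neumann theorem \cite[\S X.2]{Kato}. Lemma \ref{moments} is a standard argument about moment cones \cite{KS}. The dichotomy for Riesz products is in \cite[\S V.7]{Z}. The final diagonal argument is a direct form of a known completeness result in the Borel hierarchy \cite[\S23]{Kechris}, and the column problem was used for SCI bounds in \cite{BCHNS}. Lemma \ref{sample} uses the idea of the monotone decomposition for Hardy--Krause variation \cite{AD}. From \cite{C} we keep the exhaustion of open sets from within, the alternating construction in Lemma \ref{nolimit}, and the two-threshold test in \S\ref{setsup}.

\subsection{Organisation of the paper}

Expansions in approximate eigenvectors are constructed in \S\ref{prelim}. Measures and their decompositions are treated in \S\ref{meas}, the functional calculus and densities in \S\ref{applic}, and the spectral sets in \S\ref{sets}. Together these prove Theorem \ref{mainl2}. Appendix \ref{app} shows that differential operators are admissible, which proves Theorem \ref{mainPDE}.

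\section{Preliminary Results}\label{prelim}

\subsection{Expansions in approximate eigenvectors}

An \emph{expansion} is a finite list $X=(t_j,v_j)_{j=1}^M$ with $t_j\in\Q$ and $v_j\in\D$. For such a list, define
$$
\res(X)=\Big\|x-\sum_jv_j\Big\|+\sum_j\|(T-t_j)v_j\|,\qquad X[g]=\sum_jg(t_j)v_j.
$$

\begin{lemma}\label{key}
Let $T$ be self-adjoint, let $\D$ be graph-norm dense in its domain, and let $x\in\mathcal H$.
\begin{itemize}
\item[(i)] For every expansion $X$ and bounded Lipschitz $g$, we have $\|g(T)x-X[g]\|\le\|g\|_\BL\res(X)$.
\item[(ii)] There are expansions with arbitrarily small residual.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), write
$$
g(T)x-X[g]=g(T)\Big(x-\sum_jv_j\Big)+\sum_j\big(g(T)-g(t_j)\big)v_j.
$$
Now apply the spectral theorem, using $|g(t)|\le\|g\|_\BL$ and $|g(t)-g(t_j)|\le\|g\|_\BL|t-t_j|$.

For (ii), cut $[-m,m)$ into $M=m^4$ equal half-open intervals $I_j$, with midpoints $t_j$. The vectors $x_j=E^T_{I_j}x$ are orthogonal and lie in the domain of $T$. By Cauchy--Schwarz,
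$$
\sum_j\|(T-t_j)x_j\|\le\frac mM\sum_j\|x_j\|\le\frac m{\sqrt M}\|x\|=\frac{\|x\|}m.
$$
Also $\sum_jx_j=E^T_{[-m,m)}x\to x$ as $m\to\infty$. Take $m$ large, and then replace each $x_j$ by an element of $\D$ that is sufficiently close in graph norm.
\end{proof}

\begin{proposition}\label{search}
On an admissible class, an arithmetic algorithm produces for each $n$ an expansion $X_n=(t_j,v_j)_j$ and rationals $c_j$ such that, uniformly over bounded Lipschitz $g$,
\begin{equation}\label{basic}
\|g(T)x-X_n[g]\|+\Big|\int g\,d\mu_{x,y}-\sum_jg(t_j)c_j\Big|=O\big(n^{-4}\|g\|_\BL\big).
\end{equation}
\end{proposition}

\begin{proof}
The residual is estimable. Run through all pairs $(X,\eta)$ with $\eta$ rational and $0<\eta\le n^{-4}$. Stop when the estimate of $\res(X)$ at precision $\eta$ has modulus less than $n^{-4}$. The search halts, because Lemma \ref{key}(ii) gives an $X$ with $\res(X)<n^{-4}/2$, and this $X$ passes the test for small $\eta$. Whichever pair is accepted satisfies $\res(X)\le(1+C)n^{-4}$. Finally, choose $c_j$ with $\sum_j|c_j-\langle v_j,y\rangle|=O(n^{-4})$, and apply Lemma \ref{key}(i).
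\end{proof}

\begin{proposition}\label{l2adm}
The class $\Omega_{f,\alpha}\times V_\beta\times l^2(\N)$ is admissible with the evaluations $\Lambda_1$.
\end{proposition}

\begin{proof}
Let $\D$ consist of the finitely supported rational vectors. It is graph-norm dense by the core assumption. After adding $1/n$ to $\alpha_n$ and $\beta_n$, we may assume that $\|(I-P_{f(n)})TP_n\|\le C\alpha_n$ and $\|x-P_nx\|\le C\beta_n$ for every $n$.

Given $v$ and $\eta$, find $m$ with $P_mv=v$, $\alpha_m\|v\|<\eta$ and $\beta_m<\eta$. Then $\|(T-t)v\|$ is within $C\eta$ of $\|P_{f(m)}(T-t)v\|$, and $\|x-v\|$ is within $C\eta$ of $\|P_mx-v\|$. These two truncated norms, and $\langle v,y\rangle$, involve finitely many evaluations and can be approximated to any accuracy.
\end{proof}

\subsection{Tent kernels}

With $t_j,c_j$ from stage $n$ of Proposition \ref{search}, define
$$
h_n(t)=n\int\phi\big(n(t-\lambda)\big)\,d\mu_{x,y}(\lambda),\qquad\widetilde h_n(t)=n\sum_jc_j\,\phi\big(n(t-t_j)\big).
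$$
The function $\widetilde h_n$ is piecewise affine, with rational knots and rational values at the knots. As a function of $\lambda$, the kernel $n\phi(n(t-\lambda))$ has $\BL$-norm $n^2$. Hence (\ref{basic}) gives
\begin{equation}\label{unif}
\sup_\R|\widetilde h_n-h_n|=O(n^{-2}).
\end{equation}
Lebesgue's differentiation theorem \cite[Theorem 7.14]{Rudin} says that, for a complex Borel measure $\mu$, the quotient $\mu((t-r,t+r))/(2r)$ tends to the density of $\mu_\ac$ as $r\downarrow0$, for almost every $t$. Since $h_n(t)=n\int_0^1\mu_{x,y}((t-s/n,t+s/n))\,ds$ is an average of such quotients with $r\le1/n$,
\begin{equation}\label{ae}
h_n\to\rho_{x,y}\quad\text{almost everywhere}.
\end{equation}

\section{Computation of Measures}\label{meas}

\subsection{Full spectral measure}

Given $U$ and $n$, intersect each of the first $n$ intervals of $U$ with $(-n,n)$. Approximate the endpoints by rationals to within $1/n$, move them inwards by $3/n$, and discard any interval that disappears. Let $K_n$ be the union of the resulting closed intervals. Then $K_n\subset[-n,n]$, the distance from $K_n$ to $\R\setminus U$ exceeds $1/n$, and each point of $U$ lies in $K_n$ for all large $n$. The compactly supported, piecewise affine functions
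$$
\chi_n(t)=\big(1-n\dist(t,K_n)\big)_+
$$
therefore satisfy $0\le\chi_n\le\one_U$ and $\|\chi_n\|_\BL\le n$, and they converge pointwise to $\one_U$.

\begin{theorem}[Measures of open sets]\label{open}
On an admissible class, computing $E_U^Tx$ and computing $\mu_{x,y}(U)$ lie in $\Delta_2^A$.
\end{theorem}

\begin{proof}
Output $X_n[\chi_n]$ and $\sum_j\chi_n(t_j)c_j$. By (\ref{basic}), these are within $O(n^{-3})$ of $\chi_n(T)x$ and $\int\chi_n\,d\mu_{x,y}$. Dominated convergence finishes the proof.
\end{proof}

\subsection{Measure decompositions}

\begin{theorem}\label{decomp}
Let $\I\in\{\ac,\sico,\pp,\mathrm c,\mathrm s\}$. On an admissible class with $y=x$, computing $\mu_{x,\I}(U)$ lies in $\Delta_3^A$. For $T\in\Omega_{f,\alpha}$ and $x,y\in V_\beta$, computing $\mu_{x,y,\I}(U)$ lies in $\Delta_3^A\setminus\Delta_2^G$.
\end{theorem}

\subsubsection{Proof of inclusion}

Take $y=x$ and write $\mu=\mu_x$. The three types appear at different heights in the graph of $h_n$. The absolutely continuous part stays at bounded height, atoms produce peaks of height proportional to $n$, and the singular continuous part lies in between. Accordingly, for real $z$, put
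$$
\Theta^\ac_{k,n}(z)=\min\{z,k\},\qquad\Theta^\pp_{k,n}(z)=(z-n/k)_+,\qquad\Theta^\sico_{k,n}(z)=z-\Theta^\ac_{k,n}(z)-\Theta^\pp_{k,n}(z).
$$

\begin{lemma}\label{heights}
For $\I\in\{\ac,\pp,\sico\}$, there are finite positive measures $\nu^\I_k=\nu^\I_k[x]$ such that
$$
\lim_{n\to\infty}\int g\,\Theta^\I_{k,n}(h_n)\,dt=\int g\,d\nu_k^\I\qquad(g\in C_c(\R)).
$$
As $k\to\infty$, we have $\nu_k^\ac\uparrow\mu_\ac$, $\nu_k^\pp\uparrow\mu_\pp$ and $\nu_k^\sico\downarrow\mu_\sico$, with convergence in total variation.
\end{lemma}

\begin{proof}
For $\I=\ac$, take $d\nu_k^\ac=\min\{\rho_{x,x},k\}\,dt$, and use (\ref{ae}) and dominated convergence.

For $\I=\pp$, let $A$ be the finite set of atoms of mass at least $1/k$. For large $n$, we have $h_n(t)\le n/k$ whenever $t\in\supp g$ and $\dist(t,A)\ge1/n$. Otherwise, intervals of $\mu|_{\R\setminus A}$-measure greater than $1/k$ would shrink to a point along a subsequence, and $\mu|_{\R\setminus A}$ would have an atom of mass at least $1/k$. Substituting $t=a+s/n$ near each $a\in A$, we obtain, for large $n$,
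$$
\int g\,\Theta^\pp_{k,n}(h_n)\,dt=\sum_{a\in A}\int_{-1}^1g(a+s/n)\Big(\frac{h_n(a+s/n)}n-\frac1k\Big)_+ds.
$$
Here $h_n(a+s/n)/n=\int\phi(s+n(a-\lambda))\,d\mu(\lambda)$ is bounded by $\mu(\R)$ and tends to $\mu(\{a\})\phi(s)$. The limit is therefore $\int g\,d\nu_k^\pp$, where $\nu_k^\pp$ is the pure point measure with
$$
\nu_k^\pp(\{a\})=\int_{-1}^1\big(\mu(\{a\})\phi(s)-1/k\big)_+ds\qquad(a\in\R).
$$
Since $\int\phi=1$, these masses increase to $\mu(\{a\})$.

Finally, $\int gh_n\,dt\to\int g\,d\mu$ by uniform continuity of $g$, so we take $\nu_k^\sico=\mu-\nu_k^\ac-\nu_k^\pp$. In each case the convergence in $k$ is monotone and the total masses converge, so it holds in total variation.
\end{proof}

Let $g\in C_c(\R)$ be real and piecewise affine, with rational knots and values. Then
$$
G^\I_{k,n}(x,g)=\int g\,\Theta^\I_{k,n}(\operatorname{Re}\widetilde h_n)\,dt
$$
is the integral of a piecewise quadratic with rational data, so it can be computed exactly. Each $\Theta^\I_{k,n}$ has Lipschitz constant at most $3$. Hence (\ref{unif}) and Lemma \ref{heights} give
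\begin{equation}\label{G}
\lim_{n\to\infty}G^\I_{k,n}(x,g)=\int g\,d\nu_k^\I[x].
\end{equation}

\begin{proof}[Proof of inclusion in Theorem \ref{decomp}]
By (\ref{G}), convergence in total variation and dominated convergence,
$$
\lim_{k\to\infty}\lim_{n\to\infty}G^\I_{k,n}(x,\chi_k)=\lim_{k\to\infty}\int\chi_k\,d\nu_k^\I=\mu_{x,\I}(U).
$$
The types $\mathrm c$ and $\mathrm s$ follow by addition. For $x,y\in V_\beta$, use the polarisation identity $\mu_{x,y,\I}=\frac14\sum_{m=0}^3i^m\mu_{x+i^my,\I}$, noting that $x+i^my\in V_\beta$.
\end{proof}

\subsubsection{Proof of exclusion}

Let $\mathcal P$ be the set of probability measures on $[-1,1]$ with infinite support. For $\mu\in\mathcal P$, apply Gram--Schmidt to $1,t,t^2,\dots$ to get an orthonormal basis of $L^2(\mu)$. In this basis, multiplication by $t$ is a bounded tridiagonal matrix $J_\mu$, which belongs to every class $\Omega_{f,\alpha}$. The vector $e_1$ belongs to every $V_\beta$ and has spectral measure $\mu$, and $\sigma_\I(J_\mu)=\supp\mu_\I$.

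Write $\mu\sim_N\mu'$ if the moments of $\mu$ and $\mu'$ agree up to order $N$. Each evaluation of $J_\mu$ in $\Lambda_2$ is determined by finitely many moments. Hence, for every general algorithm $\Gamma$ and every $\mu\in\mathcal P$, there is an $N$ such that
\begin{equation}\label{local}
\mu'\in\mathcal P,\ \ \mu'\sim_N\mu\quad\Longrightarrow\quad\Gamma(J_{\mu'})=\Gamma(J_\mu).
\end{equation}
However, finitely many moments say nothing about spectral type.

\begin{lemma}\label{moments}
For every $\mu\in\mathcal P$, $N\in\N$ and $\I\in\{\ac,\sico,\pp\}$, there is $\mu'\in\mathcal P$ purely of type $\I$ with $\mu'\sim_N\mu$.
\end{lemma}

\begin{proof}
Fix a finite positive measure $\kappa$ of type $\I$ with support $[-1,1]$. For example, take Lebesgue measure, a summable combination of Cantor measures on all rational subintervals, or a summable combination of point masses at all rationals.

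As $g$ ranges over the strictly positive continuous functions, the vectors $(\int t^jg\,d\kappa)_{j=0}^N$ form a convex cone in $\R^{N+1}$. Suppose that this cone omits the moment vector of $\mu$. Separating the point from the cone gives a non-zero real polynomial $p$ with
$$
\int pg\,d\kappa\ge0\ge\int p\,d\mu\quad\text{for all such }g.
$$
The first inequality forces $p\ge0$ on $[-1,1]$. The second is then impossible, because $\mu$ has infinite support. So $d\mu'=g\,d\kappa$ works for some $g$.
\end{proof}

\begin{lemma}\label{nolimit}
Suppose that $\xi:\mathcal P\to\R$ equals $0$ on all measures of one pure type and $1$ on all measures of another. Then no sequence of general algorithms satisfies $\Gamma_n(J_\mu)\to\xi(\mu)$ for every $\mu\in\mathcal P$.
\end{lemma}

\begin{proof}
Suppose that such a sequence exists. We choose measures $\mu_k$, alternately of the two types, and strictly increasing sequences $n_k,N_k$. Given $\mu_k$, choose $n_k$ with $|\Gamma_{n_k}(J_{\mu_k})-\xi(\mu_k)|<1/4$. Then choose $N_k$ so that (\ref{local}) holds for $\Gamma_{n_k}$ at $\mu_k$. Use Lemma \ref{moments} to choose $\mu_{k+1}\sim_{N_k}\mu_k$ of the other type.

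Let $\mu$ be a weak limit point of $(\mu_k)$. Then $\mu\sim_{N_k}\mu_k$ for all $k$. In particular, $\int p^2d\mu>0$ for every non-zero real polynomial $p$, so $\mu\in\mathcal P$. By (\ref{local}), $\Gamma_{n_k}(J_\mu)=\Gamma_{n_k}(J_{\mu_k})$. This sequence does not converge, a contradiction.
\end{proof}

\begin{proof}[Proof of exclusion in Theorem \ref{decomp}]
Take $x=y=e_1$ and $U=(-2,2)$, and apply Lemma \ref{nolimit} to $\xi(\mu)=\mu_\I(U)$. For each of the five choices of $\I$, this function equals $1$ on one pure type and $0$ on another.
\end{proof}

\begin{remark}
The impossibility of error control for point masses \cite[Theorem 5.2]{C} also has a direct proof. Let $(H_v\psi)_n=(2+v_n)\psi_n-\psi_{n-1}-\psi_{n+1}$ on $l^2(\N)$, with $\psi_0=0$. For $v=(-\frac12,\frac32,\frac32,\dots)$, the sequence $\psi_n=2^{-n}$ spans the eigenspace at $1$, so $\mu_{e_1}(\{1\})=3/4$. If $v$ is set to zero beyond any site, every solution of $H_v\psi=\psi$ is eventually periodic, so $\mu_{e_1}(\{1\})=0$. Hence no general algorithm finds this mass to within $1/4$. One limit suffices, by (\ref{basic}) with $g(t)=\phi(n(t-1))$.
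\end{remark}

\section{Two Applications}\label{applic}

\subsection{Computation of the functional calculus}

\begin{theorem}\label{calculus}
On an admissible class, computing $F(T)x$ for $F\in C_b(\R)$ lies in $\Delta_2^A$.
\end{theorem}

\begin{proof}
Put $g_n(t)=n\int_t^{t+1/n}F_n(s)\,ds$. These functions are bounded by $\sup|F|+1$, converge pointwise to $F$, and satisfy $\|g_n\|_\BL=O(n)$. By (\ref{basic}) and dominated convergence, $X_n[g_n]\to F(T)x$. The finitely many values $g_n(t_j)$ are computed from the step function $F_n$. We round them to rationals so that the output changes by at most $1/n$.
\end{proof}

\subsection{Computation of the Radon--Nikodym derivative}

\begin{theorem}\label{density}
On an admissible class, the functions $\one_{K_n}\widetilde h_n$ converge to $\rho_{x,y}\one_U$ almost everywhere. If $|\mu_{x,y,\mathrm s}|(U)=0$, they also converge in $L^1(\R)$. They are computed by an arithmetic algorithm, are supported in $U$, and are piecewise affine with rational knots and values.
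\end{theorem}

\begin{proof}
Almost everywhere convergence follows from (\ref{unif}) and (\ref{ae}). Now suppose that $|\mu_{x,y,\mathrm s}|(U)=0$, and put $\rho=\rho_{x,y}\one_U$ and $\phi_n(t)=n\phi(nt)$. For $t\in K_n$, the kernel $\phi_n(t-\cdot)$ is supported in $U$, so $h_n(t)=(\phi_n*\rho)(t)$. Since $K_n\subset[-n,n]$, (\ref{unif}) gives
$$
\|\one_{K_n}\widetilde h_n-\rho\|_{L^1}\le O(n^{-1})+\|\phi_n*\rho-\rho\|_{L^1}+\|\rho\one_{U\setminus K_n}\|_{L^1}\longrightarrow0.\qedhere
$$
\end{proof}

\section{Computing Spectra as Sets}\label{sets}

\begin{theorem}\label{spectra}
On an admissible class, computing $\sigma_\ac(T)$ and computing $\sigma_\pp(T)$ lie in $\Delta_3^A$, and computing $\sigma_\sico(T)$ lies in $\Delta_4^A$. On each $\Omega_{f,\alpha}$, even with $\Lambda_2$, none of the three problems lies in $\Delta_2^G$, and the last does not lie in $\Delta_3^G$.
\end{theorem}

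\subsection{Proof of inclusion}\label{setsup}

A support can be recovered by keeping the points of a grid that carry enough mass.

\begin{lemma}\label{grid}
Let $\nu_1\le\nu_2\le\cdots$ be finite positive measures on $\R$, and put
$$
S=\overline{\bigcup\nolimits_l\supp\nu_l},\qquad g_{l,j}(t)=\phi(lt-j),\qquad m_{l,j}=\int g_{l,j}\,d\nu_l\qquad(|j|\le l^2).
$$
Suppose that $S_l\subset\{j/l:|j|\le l^2\}$ contains $j/l$ whenever $m_{l,j}>l^{-2}$, and omits $j/l$ whenever $m_{l,j}=0$. Then $S_l\to S$.
\end{lemma}

\begin{proof}
Every point of $S_l$ lies within $1/l$ of $S$. In particular, $S_l$ is empty if $S$ is.

Let $t\in S$ and $0<\epsilon<1$. There is $c>0$ with $\nu_l((t-\epsilon,t+\epsilon))\ge c$ for all large $l$. For large $l$, the tents $g_{l,j}$ sum to $1$ on this interval, and at most $2l+3$ of them are non-zero there. One of these has $m_{l,j}\ge c/(2l+3)>l^{-2}$, so $\dist(t,S_l)\le\epsilon+1/l$.

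It follows that $\dist(z,S_l)\to\dist(z,S)$ for every $z\in\mathbb C$. These functions are $1$-Lipschitz, so the convergence is locally uniform. If $S$ is bounded, all the sets lie in one compact set, and we also get Hausdorff convergence.
\end{proof}

To compare a limit with a threshold, we use the following test. Given rationals $q_n\to q$ and $\theta>0$, let the test read $1$ at stage $n$ if the last of $q_1,\dots,q_n$ lying outside $[\theta/2,\theta]$ exceeds $\theta$. Otherwise, or if there is no such term, it reads $0$. A convergent sequence cannot cross this interval infinitely often, so the reading is eventually constant. The final reading is $1$ if $q>\theta$, and $0$ if $q=0$ or, more generally, $q<\theta/2$.

\begin{proof}[Proof of inclusion in Theorem \ref{spectra}]
List $\D$ as $w_1,w_2,\dots$. For $|j|\le l^2$, apply the test with $\theta=l^{-2}$ to the sequence
$$
n\longmapsto\sum_{m\le l}G^\I_{k,n}(w_m,g_{l,j}),
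$$
which converges to $\sum_{m\le l}\int g_{l,j}\,d\nu_k^\I[w_m]$ by (\ref{G}). Let $Y^\I_{l,k,n}$ be the set of points $j/l$ for which the test reads $1$ at stage $n$. This finite set is eventually constant in $n$.

For $\I=\ac$ or $\pp$, output $\Gamma_{l,n}=Y^\I_{l,l,n}$. The limit in $n$ satisfies the hypotheses of Lemma \ref{grid} for the increasing measures $\nu_l=\sum_{m\le l}\nu_l^\I[w_m]$. By Lemma \ref{heights} and (\ref{supports}), the corresponding set $S$ is $\sigma_\I(T)$.

For $\I=\sico$, output $\Gamma_{l,k,n}=\bigcap_{k'\le k}Y^\sico_{l,k',n}$. The limits in $n$ are finite sets that decrease with $k$, so they stabilise at a set $S_l$. Put $\nu_l=\sum_{m\le l}\mu_{w_m,\sico}$. The limiting values being tested decrease to $m_{l,j}$ as $k\to\infty$. If $m_{l,j}>l^{-2}$, then every test ends at $1$, so $j/l\in S_l$. If $m_{l,j}=0$, then some test ends at $0$, so $j/l\notin S_l$. Lemma \ref{grid} and (\ref{supports}) give $S_l\to\sigma_\sico(T)$.
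\end{proof}

\subsection{Proof of exclusion}

For a closed set $S$, put $\delta(S)=\min\{1,\dist(S,[-1,1])\}$, with $\delta(\emptyset)=1$. This function is continuous. The number $\delta(\sigma_\I(J_\mu))$ equals $1$ if $\mu_\I=0$, and equals $0$ otherwise. Lemma \ref{nolimit} therefore gives all three exclusions from $\Delta_2^G$. For the remaining exclusion, we encode binary matrices in measures.

\begin{lemma}\label{riesz}
There is a map $a\mapsto\mu^a$ from $\{0,1\}^{\N\times\N}$ to $\mathcal P$ such that each moment of $\mu^a$ depends on only finitely many entries of $a$, and $\mu^a_\sico\ne0$ if and only if some column of $a$ contains infinitely many ones.
\end{lemma}

\begin{proof}
For $b\in\{0,1\}^\N$, consider the probability measures $\prod_{k=1}^K(1+b_k\cos4^k\theta)\,d\theta/2\pi$ on the circle. An integer has at most one representation $n=\sum_k\epsilon_k4^k$ with $\epsilon_k\in\{0,\pm1\}$, and every non-zero digit satisfies $4^k\le2|n|$. Expanding the product shows that the Fourier coefficients stabilise as $K\to\infty$. So there is a weak limit $\omega_b$, and
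$$
\int e^{in\theta}d\omega_b=\prod_{k:\,\epsilon_k\ne0}\frac{b_k}2
$$
if $n$ has such a representation, while the integral is $0$ otherwise.

At most $3^K$ of the coefficients with $|n|<4^K/2$ are non-zero. By dominated convergence, $\omega_b(\{\theta_0\})$ is the limit of the averages of $\int e^{in(\theta-\theta_0)}d\omega_b(\theta)$ over these $n$. Hence $\omega_b$ has no atoms.

If $b$ has finitely many ones, then $\omega_b$ is absolutely continuous. Otherwise, list the functions $e^{i4^k\theta}$ with $b_k=1$ as $z_1,z_2,\dots$. They are orthogonal in $L^2(d\theta)$. The formula above shows that the functions $z_m-1/2$ are orthogonal in $L^2(\omega_b)$. Hence the averages $(z_1+\dots+z_M)/M$ tend to $0$ in $L^2(d\theta)$ and to $1/2$ in $L^2(\omega_b)$. Along a subsequence, they tend to $0$ almost everywhere for Lebesgue measure and to $1/2$ almost everywhere for $\omega_b$. Thus $\omega_b$ is singular continuous.

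Given $a$, let $b^{(j)}_k=a_{k,j}$ for $k\ge j$, and $b^{(j)}_k=0$ for $k<j$. Let $\mu^a$ be the image of $\sum_{j\ge1}2^{-j}\omega_{b^{(j)}}$ under $\theta\mapsto\cos\theta$. This map is at most two-to-one, and images and preimages of Lebesgue null sets are null, so it preserves types. This gives the claim about $\mu^a_\sico$. It also shows that $\mu^a$ has no atoms, so $\mu^a\in\mathcal P$. The $n$th moment of $\mu^a$ involves only Fourier coefficients of order at most $n$, and hence only the entries $a_{k,j}$ with $j\le k$ and $4^k\le2n$.
\end{proof}

\begin{proof}[Proof that computing $\sigma_\sico$ does not lie in $\Delta_3^G$]
Suppose that general algorithms $\Gamma_{m,n}$ compute $\sigma_\sico$ in two limits, and put $\gamma_{m,n}(a)=\delta(\Gamma_{m,n}(J_{\mu^a}))$. By (\ref{local}) and Lemma \ref{riesz}, each $\gamma_{m,n}$ is locally constant in the product topology. The limit $\lim_m\lim_n\gamma_{m,n}(a)$ equals $1$ if every column of $a$ has finitely many ones, and equals $0$ otherwise. Therefore
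\begin{equation}\label{columns}
\text{every column of $a$ has finitely many ones}\iff a\in\bigcup_jB_j,
\end{equation}
where
$$
B_j=\bigcap_{m\ge j}\ \bigcap_{l\ge1}\ \bigcup_{n\ge l}\{\gamma_{m,n}>1/2\}.
$$
Write $B_j=\bigcap_{r\ge0}O_{j,r}$ with each $O_{j,r}$ open.

We now construct a matrix $a$ one row at a time. Suppose that the first $k-1$ rows are fixed, and that column $j$ contains $r$ ones so far. Set $a_{k,j}=1$ exactly when every matrix beginning with these rows lies in $O_{j,r}$.

If column $j$ receives infinitely many ones, then $a\in O_{j,r}$ for every $r$, so $a\in B_j$. If it receives exactly $r$ ones, then $a\notin O_{j,r}$. Indeed, membership of an open set is guaranteed by finitely many rows, and so would have produced another one. Thus $a\in\bigcup_jB_j$ if and only if some column of $a$ has infinitely many ones. This contradicts (\ref{columns}).
\end{proof}

\appendix

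\section{Partial Differential Operators: Proof of Theorem \ref{mainPDE}}\label{app}

The Vitali variation $\Vit$ of a function on a box is the supremum, over grid partitions, of the sum of the moduli of its mixed differences over the cells. It is additive when the box is cut by a coordinate hyperplane. Let $a:Q_r\to\mathbb C$. For non-empty $A\subset\{1,\dots,d\}$, let $a_A$ be the restriction of $a$ to the face on which all coordinates outside $A$ equal $r$. The Hardy--Krause variation is
$$
\TV_r(a)=\sum_A\Vit\big(a_A;[-r,r]^A\big).
$$

\begin{lemma}\label{sample}
Let $r,m\in\N$, and let $a$ be measurable with $V=\TV_r(a)<\infty$. Divide $Q_r$ into cubes of side $1/m$, and let $a^{(m)}$ equal, on each cube, the value of $a$ at its lowest corner. Then $a$ is bounded on $Q_r$, and
$$
\|a-a^{(m)}\|_{L^2(Q_r)}^2\le d(2r)^{d-1}V^2/m.
$$
\end{lemma}

\begin{proof}
Put $W(s)=\sum_A\Vit(a_A;\prod_{i\in A}[s_i,r])$, so that $0\le W\le V$. Suppose that $s'$ is obtained from $s$ by increasing the $i$th coordinate. In each other coordinate $j$, write the value at $s_j$ as the value at $r$ minus the increment over $[s_j,r]$. This expresses $a(s')-a(s)$ as a signed sum, over $A\ni i$, of the mixed differences of $a_A$ on the boxes $[s_i,s_i']\times\prod_{j\in A\setminus\{i\}}[s_j,r]$. Additivity gives
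$$
|a(s')-a(s)|\le W(s)-W(s').
$$
By changing one coordinate at a time, this extends to all $s\le s'$ in the coordinatewise order. In particular, $a$ is bounded.

On each cube, $|a-a^{(m)}|$ is at most the drop in $W$ from the lowest corner to the highest. Along a diagonal chain of cubes, these non-negative drops telescope to at most $V$, so their squares sum to at most $V^2$. The cubes split into at most $d(2rm)^{d-1}$ such chains, and each cube has volume $m^{-d}$.
\end{proof}

No orthonormal basis is needed in Lemma \ref{key}, so we are free to use piecewise polynomials.

\begin{proposition}\label{pdeadm}
The triples $(L,u,u)$ with $L\in\Omega_{\mathrm{PDE}}$ and $u\in V_{\mathrm{PDE}}$ form an admissible class.
\end{proposition}

\begin{proof}
For $r\in\N$, let $\zeta_r(s)=\prod_{i=1}^d\big((r^2-s_i^2)_+\big)^{N+1}$. Let $\D$ consist of the finite sums of functions $p\zeta_r$, where $p$ is a polynomial with rational coefficients. This is a test space. For $v\in\D$ and $k\in\{0,\dots,N\}^d$, the derivative $\partial^kv$ is continuous, compactly supported and piecewise polynomial.

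\textbf{Step 1: density.} Suppose that functions $v_n$ are supported in a fixed cube, and that $\partial^kv_n\to\partial^kv$ uniformly for all these $k$. Since the coefficients are locally bounded, $v_n\to v$ and $\sum a_k\partial^kv_n\to\sum a_k\partial^kv$ in $L^2$.

Apply this to mollifications of $v\in\D$. As $L$ is closed, $v$ lies in its domain and $Lv=\sum a_k\partial^kv$. Conversely, let $\psi\in C_0^\infty$ be supported in the interior of $Q_r$. By Weierstrass' theorem, the smooth function $\psi/\zeta_r$ is a limit in $C^{Nd}(Q_r)$ of rational polynomials $p_n$. Then $p_n\zeta_r\to\psi$ in graph norm. Since $C_0^\infty$ is a core, $\D$ is graph-norm dense.

\textbf{Step 2: estimability.} Given $r$ and $\eta'>0$, choose $m$ with $d(2r)^{d-1}b_r^2/m\le(\eta')^2$, and sample on the corresponding grid to precision $\eta'(2r)^{-d}$. By Lemma \ref{sample} and (\ref{tvb}), this gives rational step functions $\widetilde a_k$ and $\widetilde u$ that are within $(C+1)\eta'$ of $a_k$ and $u$ in $L^2(Q_r)$.

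If $v\in\D$ is supported in $Q_r$, then
$$
\Big\|Lv-\sum_k\widetilde a_k\partial^kv\Big\|\le(C+1)\eta'\sum_k\|\partial^kv\|_\infty,\qquad|\langle v,u\rangle-\langle v,\widetilde u\rangle|\le(C+1)\eta'\|v\|.
$$
Upper bounds for the norms of $v$ on the right can be read off from its coefficients. We can therefore choose $\eta'$ so that both errors are at most $(C+1)\eta$. The numbers $\|\sum_k\widetilde a_k\partial^kv-tv\|^2$ and $\langle v,\widetilde u\rangle$ are integrals of rational piecewise polynomials over rational boxes, and are computed exactly. Thus $\|(L-t)v\|$ and $\langle v,u\rangle$ are estimable.

Finally, $\|u-v\|^2=1-2\operatorname{Re}\langle v,u\rangle+\|v\|^2$. Estimate this at precision $\eta^2$ and approximate the square root of the positive part to within $\eta$. Since $|\sqrt{q'_+}-\sqrt q|\le\sqrt{|q'-q|}$ for $q\ge0$, it follows that $\|u-v\|$ is estimable.
\end{proof}

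\begin{proof}[Proof of Theorem \ref{mainPDE}]
By Proposition \ref{pdeadm}, parts (i), (ii) and (iii) are cases of Theorems \ref{open}, \ref{calculus} and \ref{density}. The remaining statements are the inclusions in Theorems \ref{decomp} and \ref{spectra}.
\end{proof}

\end{document}
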